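\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newenvironment{pf}{\par\noindent{\sc Proof.} }{\hfill$\Box$\par\medskip}
\def\G{\mathbf G}

\begin{document}
\title{Pebble Motion on Graphs with Rotations: A Short Proof of Linear Time
Feasibility and Cubic Time Planning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ labeled pebbles occupy distinct vertices of a connected $n$-vertex
graph. A pebble may move to an adjacent empty vertex, and a fully occupied cycle
may rotate. Yu and Rus proved that the feasibility of a reconfiguration can be
decided in linear time and that a plan can be computed in $O(n^3)$ time. We give
a short, self-contained proof. When $p<n$ and the graph is not a cycle, there is
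only one obstruction: a corridor of exactly $n-p$ vertices, none of them on a
cycle, splits the pebbles into two sets that never mix. Two pebbles that no such
corridor separates can be exchanged by moving the empty vertices, as a connected
set, from one pebble to the other. All corridors can be tested together with
prefix sums. When $p=n$, a conjugation argument recovers the $O(n^2)$ bound on
the diameter of the group generated by the rotations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The 15-puzzle is the best known case of \emph{pebble motion on graphs} (PMG), in
which labeled pebbles must reach prescribed vertices by moving, one at a time, to
adjacent empty vertices. PMG is a basic model of multi-robot path planning.
Wilson \cite{Wil74} determined the reachable configurations on 2-connected graphs
with one empty vertex. Kornhauser, Miller, and Spirakis \cite{KMS84} treated
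general graphs and obtained plans of $O(n^3)$ moves. Linear time feasibility
tests were found for trees by Auletta et al.\ \cite{AMPP99}, and for general
graphs, by reduction to trees, in \cite{GH10,Yu13}.

These problems are naturally phrased in terms of permutation groups, where short
plans correspond to a small diameter. A standard way to bound the diameter is to
find one 3-cycle and conjugate it \cite{DF83,KMS84}. Groups generated by
overlapping cycles are studied in \cite{Sch,SVU22}. For fully occupied graphs,
Foerster et al.\ \cite{Foe17} classify solvability and show that a quadratic
number of rounds can be necessary.

Yu and Rus \cite{YR15} introduced \emph{pebble motion with rotations} (PMR), in
which a fully occupied cycle may also rotate. Their main theorem gives a linear
time feasibility test and an $O(n^3)$ time planner. Their proof treats four
ranges of the number $p$ of pebbles separately. In the hardest range it contracts
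the graph to a tree, extends the exchange lemmas of \cite{AMPP99}, establishes a
nine-condition test for exchanging neighboring pebbles, and calls the marking
algorithm of \cite{AMPP99}. Recent work uses their feasibility test \cite{Dha25}
and their diameter bound \cite{MY26} as black boxes, and we know of no other
proof of the full theorem.

The proof given here handles all $p<n$ at once, trees included. It rests on one
invariant (Lemma~\ref{l:invariant}) and one exchange procedure
(Lemma~\ref{l:global}), which can get stuck only where the invariant forbids the
exchange. The procedure therefore proves that the invariant is complete, and it
is also the planner. No earlier result on pebble motion is assumed. We use only
elementary facts on permutations and standard graph searches.

Several ingredients are borrowed. Our barriers adapt the isthmuses of
\cite{KMS84} to rotations. The closest relative of our criterion is that of
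Nakamigawa and Sakuma \cite{NS12} for PMG. They also gather the empty vertices
together, but they derive sufficiency from the theorems of \cite{Wil74,KMS84}.
Planning by pairwise exchanges comes from \cite{AMPP99}, and exchanging at a
vertex of degree three and then undoing the preparation is familiar from
\cite{AMPP99,LB11}. In Lemma~\ref{l:full}, the commutator is classical and the
three-rotation identity is from \cite{YR15}. What we add is the barrier criterion
for PMR, its direct proof, and the prefix sum test.

Section~\ref{sec:problem} fixes the model. Section~\ref{sec:group} bounds the
diameter of the rotation group. Section~\ref{sec:linear} develops the feasibility
test and the planner, ending with the main result, Theorem~\ref{t:main}.
Section~\ref{sec:conclusion} concludes.

\section{Pebble Motion Problems and Basic Steps}\label{sec:problem}

Let $G=(V,E)$ be a connected simple undirected graph with $n\ge2$ vertices. A
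\emph{configuration} places pebbles $1,\dots,p$ on distinct vertices. The other
$h=n-p$ vertices are \emph{holes}. A \emph{simple move} takes a pebble to an
adjacent hole. A \emph{rotation} advances every pebble of a fully occupied cycle
by one position, in either direction.

\begin{problem}[PMR]
Given $G$ and configurations $S$ and $D$, decide whether some sequence of simple
moves and rotations leads from $S$ to $D$, and if so, find one.
\end{problem}

Such a sequence is a \emph{plan}, and the instance is \emph{feasible} if it has
one. We use the usual RAM with words of $O(\log n)$ bits. Linear time means
$O(|V|+|E|)$.

As in \cite{YR15}, a \emph{TECC} is a 2-edge-connected component with more than
one vertex. The TECCs are disjoint, cover exactly the vertices that lie on
cycles, and can be found in linear time \cite{Tar72}. A path with both ends in a
TECC stays inside it. We write $|H|$ for the number of vertices of $H$.

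Throughout, $T$ is a spanning tree of $G$, rooted at one of its leaves. It
restricts to a spanning tree of each TECC. For each edge $e$ of $T$ that is not a
bridge of $G$, fix a shortest cycle $C_e$ through $e$, and call these cycles
\emph{basic}. Every vertex of a TECC lies on a basic cycle. Basic cycles have no
chords, since a chord would give a shorter cycle through $e$. The planner finds
them by breadth first search in $O(n|E|)=O(n^3)$ time. The feasibility test does
not need them.

Plans are built from two kinds of \emph{steps}.
\begin{itemize}
\item A \emph{shift} uses a path from an occupied vertex $s$ to a hole $t$. The
pebble of the path nearest to $t$ walks to $t$, and then each of the others in
order walks to the vertex just vacated. In the set of occupied vertices, $s$ is
replaced by $t$. A simple move is a shift.
\item A \emph{turn} advances the contents of a cycle, holes included, by one
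position. If the cycle is full, this is a rotation. Otherwise the pebbles advance
one at a time, beginning behind a hole.
\end{itemize}
A step moves pebbles across at most $n$ edges in total, and it is undone by a
step. In all constructions below, choosing, recording, and simulating the steps
takes $O(n)$ time per step, as it involves only $T$, the basic cycles, and the
current configuration. It therefore suffices to construct plans of $O(n^2)$
steps.

To \emph{exchange} two pebbles, or the contents of two vertices, is to swap them
with no net effect on anything else. We use two standard observations.
\begin{itemize}
\item[(A)] Any set of $p$ vertices can be made the occupied set by at most $p$
shifts: repeatedly shift along $T$ from a pebble outside the set to a hole inside
it.
\item[(B)] If two pebbles can be exchanged after some preparatory steps, then
preparing, exchanging, and undoing the preparation exchanges them in the original
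configuration. Indeed, the legality of a move depends only on which vertices are
occupied.
\end{itemize}

\section{The Rotation Group and an Upper Bound on its Diameter}\label{sec:group}

\subsection{Bringing Two Pebbles Together}

The two lemmas of this subsection hold for every $p$.

\begin{lemma}[Common Cycle]\label{l:common}
Two pebbles $a,b$ in a TECC $H$ can be brought onto a common basic cycle by fewer
than $|H|$ turns in $H$.
\end{lemma}
\begin{pf}
Let $e$ be the first edge of the path in $T$ from $a$ to $b$. If $b$ is on $C_e$,
stop. Otherwise turn $C_e$ so that $a$ crosses $e$, and repeat. Since $b$ does
not move, the path gets shorter each time.
\end{pf}

Let $xx'$ be an edge of a cycle $C$. A \emph{switch} for $C$ at $(x,x')$ is a
sequence of $O(1)$ steps that takes the contents of $x$ to $x'$ and restores the
contents of every vertex of $C-\{x,x'\}$. We require that it remain applicable
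after any number of turns of $C$ and uses of the switch.

\begin{lemma}[Meeting]\label{l:meet}
If $C$ has a switch at $(x,x')$, then any two pebbles $a,b$ on $C$ can be brought
to $x,x'$, respectively, in $O(|C|)$ steps.
\end{lemma}
\begin{pf}
Let $\rho$ be the turn of $C$ taking $x'$ to $x$. Turn until $a$ is on $x$. While
$b$ is not on $x'$, apply the switch and then $\rho$. Each repetition returns $a$
to $x$ and advances $b$ by one position.
\end{pf}

\subsection{The Diameter Bound}

In this subsection $p=n$. Each rotation is a permutation of $V$. Let $\G$ be the
group they generate, and let $\mathrm{diam}(\G)$ be the least $d$ such that every
element is a product of at most $d$ rotations. (In \cite{YR15} disjoint cycles
may rotate simultaneously, which cannot increase the diameter.)

\begin{lemma}[Switch, No Holes]\label{l:full}
Let $H$ be a TECC that is not a cycle. Every basic cycle $C$ of $H$ has a switch,
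at some $(x,x')$, that consists of at most four rotations in $H$ and acts as
$(x\;x')$ or as a 3-cycle $(x\;x'\;w)$.
\end{lemma}
\begin{pf}
Since $C$ has no chord and $H\ne C$, some edge $xy$ of $T$ in $H$ has $x\in C$
and $y\notin C$. Follow $C_{xy}$ from $x$ through $y$ until it first returns to
$C$, say at $z$.

Suppose $z=x$, so that the two cycles share only $x$. Let $x'$ be a neighbor of
$x$ on $C$. Let $\rho$ rotate $C$ taking $x'$ to $x$, and let $\sigma$ rotate
$C_{xy}$. Applying $\sigma,\rho,\sigma^{-1},\rho^{-1}$ in this order gives
$(x\;x'\;w)$, where $w=\sigma^{-1}(x)\notin C$.

Suppose $z\ne x$. There are three internally disjoint paths from $z$ to $x$: the
arcs $P_1,P_2$ of $C$ and the path $P_3$ through $y$. Name the arcs so that $P_1$
has an interior vertex, and let $x'$ be its last one. Let $\rho_{ij}$ be the
rotation that runs forward along $P_i$ and backward along $P_j$. Applying
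$\rho_{12},\rho_{23},\rho_{31}$ in this order sends
$x'\mapsto x\mapsto y\mapsto x$. It sends $x$ one position back along $P_2$, then
to $x$, then to $x'$. The pebble on any other vertex of the three paths crosses
one edge and returns. The product is $(x\;x')$.
\end{pf}

\begin{theorem}[2-edge-connected]\label{t:tecc}
Let $H$ be a TECC that is not a cycle. Its rotations generate all permutations of
its vertices if $H$ has an even cycle, and exactly the even permutations
otherwise. Each generated permutation can be realized by $O(|H|^2)$ rotations.
\end{theorem}
\begin{pf}
Given two vertices $u,v$ of $H$, use Lemmas~\ref{l:common}--\ref{l:full} to bring
their pebbles to the vertices $x,x'$ of a switch, apply the switch, and undo the
preparation. These $O(|H|)$ rotations give a conjugate of the switch, namely a
transposition or 3-cycle that moves both $u$ and $v$.

For distinct $u,v,w$, take one such permutation for $u,v$ and one for $v,w$.
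Their supports intersect and cover three to five points, on which they generate
$\mathbf S_3$, $\mathbf S_4$, $\mathbf A_3$, $\mathbf A_4$, or $\mathbf A_5$.
Hence $(u\;v\;w)$ is a word of bounded length in the two, and costs $O(|H|)$
rotations. Every even permutation is a product of at most $|H|$ 3-cycles, found
by placing one pebble at a time. Finally, a rotation is odd exactly when its
cycle has even length, and one such rotation reduces an odd permutation to an
even one.
\end{pf}

\begin{theorem}[General Graph]\label{t:diam}
For every $G$, $\mathrm{diam}(\G)=O(n^2)$.
\end{theorem}
\begin{pf}
The group $\G$ is the direct product of the groups of the TECCs. A TECC $H$ that
is a cycle needs fewer than $|H|$ rotations, the others are covered by
Theorem~\ref{t:tecc}, and $\sum_H|H|^2\le n^2$.
\end{pf}

\section{Linear Time Feasibility Test and Cubic Time Planning}\label{sec:linear}

\subsection{Feasibility when $p=n$ or $G$ is a cycle}

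\begin{proposition}\label{p:special}
If $p=n$ or $G$ is a cycle, then feasibility can be decided in linear time, and a
feasible instance can be solved in $O(n^2)$ steps.
\end{proposition}
\begin{pf}
Let $p=n$. By Section~\ref{sec:group}, the permutation taking $S$ to $D$ is
realizable if and only if it fixes every vertex outside the TECCs, preserves each
TECC, is a power of a rotation on each TECC that is a cycle, and is even on each
other TECC that has no even cycle. In that case $O(n^2)$ rotations suffice.

These conditions are checked in linear time once we can find an even cycle in a
TECC $H$ or rule one out. To do so, trace the fundamental cycles of $H$ with
respect to $T$, marking their edges, and stop if an edge is marked twice. If that
happens, two fundamental cycles intersect in a path with at least one edge. Their
symmetric difference is then a third cycle, and one of the three is even. If it
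does not happen, the fundamental cycles are edge-disjoint. They are then the only
cycles of $H$, and we have seen their lengths. The time is linear in the size of
$H$.

Now let $G$ be a cycle and $p<n$. Moves preserve the cyclic order of the pebbles,
and cyclic orders can be compared in linear time. If the orders agree, use (A) to
occupy the same vertices as $D$. It remains to advance every pebble to the next
occupied vertex, fewer than $p$ times. Each advance takes two shifts: shift all
pebbles forward around the cycle, ending at a hole, and then walk the leading
pebble on to the vacated vertex.
\end{pf}

\emph{From here through Proposition~\ref{p:test}, $h\ge1$ and $G$ is not a
cycle.}

\subsection{A necessary condition when $p<n$}

A \emph{barrier} is a partition $(L,Q,R)$ of $V$, where $L$ or $R$ may be empty,
such that
\begin{enumerate}
\item $Q$ is a path $q_1\cdots q_h$ with exactly $h$ vertices, none of which lies
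on a cycle of $G$;
\item every edge leaving $L$ ends at $q_1$, and every edge leaving $R$ ends at
$q_h$.
\end{enumerate}
Note that $|L|+|R|=p$. Given a configuration, list the pebbles on $L$ in any
order, then those on $Q$ in path order, then those on $R$ in any order. The first
$|L|$ pebbles form the \emph{left set} of the barrier. It contains every pebble
on $L$ and none on $R$, so it does not depend on the orders chosen. The barrier
\emph{separates} two pebbles if exactly one of them is in its left set.

For example, join two disjoint triangles by a path of two edges with middle
vertex $q$. With one hole, $Q=\{q\}$ gives a barrier that splits the six pebbles
into two triples. With two holes there is no barrier.

\begin{lemma}[Invariant]\label{l:invariant}
No move changes the left set of a barrier.
\end{lemma}
\begin{pf}
A move inside $L$ or inside $R$ leaves the list valid, and every rotation is such
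a move. So does a simple move along $Q$. The only other moves are between $L$ and
$q_1$ or between $R$ and $q_h$. For these, list the moving pebble last among
those on $L$, or first among those on $R$, respectively. The same list then
serves before and after the move.
\end{pf}

\subsection{Sufficiency of the condition}

We show that two pebbles separated by no barrier can be exchanged. First, a hole
next to a cycle provides a switch.

\begin{lemma}[Switch, One Hole]\label{l:hole}
Let $xx'$ be an edge of a cycle $C$, and let $y\notin C$ be a neighbor of $x$. In
$O(1)$ steps one can exchange
(i) the contents of $x$ and $x'$, if $y$ is empty;
(ii) the contents of $y$ and $x'$, if $x$ is empty.
\end{lemma}
\begin{pf}
Let $\rho$ be the turn of $C$ taking $x'$ to $x$. Write $u\to v$ for moving the
pebble on $u$, if there is one, to $v$. For (i), perform
\[
x\to y,\qquad x'\to x,\qquad \rho,\qquad y\to x,\qquad \rho^{-1}.
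\]
The fourth step is legal because $\rho$ carries the hole on $x'$ to $x$. The
fifth takes the original contents of $x$ to $x'$ and undoes $\rho$ on everything
else. For (ii), perform $y\to x$, then (i), then $x\to y$.
\end{pf}

\begin{lemma}[Exchange in a TECC]\label{l:inside}
Two pebbles in a TECC $H$ can be exchanged in $O(|H|)$ steps.
\end{lemma}
\begin{pf}
Bring them onto a basic cycle $C$ by Lemma~\ref{l:common}. Since $C$ has no chord
and $G\ne C$, some vertex is off $C$. If some hole is off $C$, follow $T$ from it
until first meeting $C$, along an edge $yx$, and empty $y$ by at most one shift
along this path. If all holes are on $C$, take an edge $xy$ of $T$ with $x\in C$
and $y\notin C$, turn $C$ until $x$ is empty, and move the pebble on $y$ to $x$.

In both cases the two pebbles are still on $C$ and $y$ is empty.
Lemma~\ref{l:hole}(i) now gives a switch, since both it and the turns of $C$
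leave $y$ empty. Apply Lemma~\ref{l:meet}, exchange the two pebbles with the
switch, and use (B).
\end{pf}

When the holes form a subtree $B$ of $T$, we say that a pebble \emph{touches} $B$
if its vertex is adjacent to $B$ in $T$.

\begin{lemma}[Exchange across the Holes]\label{l:local}
Suppose that the holes form a subtree $B$ of $T$, and that pebbles $a,c$ touch
$B$ and do not lie in a common TECC. Then either they can be exchanged in $O(1)$
steps, or there is a barrier $(L,B,R)$ with $a$ on $L$ and $c$ on $R$.
\end{lemma}
\begin{pf}
Let $q_0q_1\cdots q_{k+1}$ be the path in $T$ from $a$ to $c$. Then $k\ge1$ and
$Q=\{q_1,\dots,q_k\}\subseteq B$. We use the first of the following cases that
applies.

1. \emph{Some $q_i\in Q$ lies in a TECC $H$.} The path is not contained in $H$,
so we can choose $q_i\in Q\cap H$ with a path neighbor outside $H$, say
$q_{i-1}$. Walk $a$ to $q_{i-1}$ and $c$ to $q_{i+1}$. By (B) it suffices to
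exchange them there. Let $C$ be a basic cycle through the hole $x=q_i$. If
$q_{i+1}\in C$, then $xq_{i+1}$ is an edge of $C$, as $C$ has no chord, and
Lemma~\ref{l:hole}(ii) makes the exchange. Otherwise let $x'$ be a neighbor of
$x$ on $C$, and apply Lemma~\ref{l:hole}(ii) to the pairs $(q_{i-1},x')$,
$(q_{i+1},x')$, $(q_{i-1},x')$ in order.

2. \emph{Some $q_i\in Q$ has an empty neighbor $z$ off the path.} Walk $a$ to
$z$, then $c$ to $q_0$, then $a$ to $q_{k+1}$.

3. \emph{Some $q_i$ with $1<i<k$ has an occupied neighbor $z$ off the path.} The
three walks of case 2 exchange the contents of $q_0$ and $z$, with $q_{i+1}$ as
the spare hole. They also exchange the contents of $q_{k+1}$ and $z$, with
$q_{i-1}$ as the spare hole. Exchange the pairs $(q_0,z)$, $(q_{k+1},z)$,
$(q_0,z)$ in order.

Suppose that no case applies. Since $B$ is connected and case 2 fails, $Q=B$ and
$k=h$. Since case 1 fails, no vertex of $Q$ is on a cycle, so each component of
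$G-Q$ is joined to $Q$ by exactly one edge. Since case 3 fails, this edge ends at
$q_1$ or $q_h$. If $h\ge2$, assign the component to $L$ or $R$ accordingly. If
$h=1$, let $L$ be the component of $q_0$ and let $R$ be the union of the others.
This is the required barrier.
\end{pf}

\begin{lemma}[General Exchange]\label{l:global}
Two pebbles $a,b$ that no barrier separates can be exchanged in $O(n)$ steps.
\end{lemma}
\begin{pf}
By (A), make the holes a subtree $B$ of $T$. If the pebble on a vertex $u$
touches $B$, then $B$ can \emph{crawl to} $u$ in one step: walk that pebble to a
leaf $z\ne u$ of the subtree $B\cup\{u\}$. The holes now form the subtree
$(B\cup\{u\})-z$, which we again call $B$. It contains $u$, the moved pebble
touches it, and no other pebble has moved.

Crawl toward $a$ until $a$ touches $B$. Then repeat the following round. Let
$u_1\cdots u_k$ be the path in $T-B$ from a neighbor $u_1$ of $B$ in $T$ to the
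vertex $u_k$ of $b$. We choose an index $j$ and, unless $a$ is on $u_j$ already,
exchange $a$ with the pebble on $u_j$.
\begin{itemize}
\item If $a$ lies in a TECC $H$ that meets this path, let $u_j$ be the last
vertex of the path in $H$, and use Lemma~\ref{l:inside}.
\item Otherwise let $j=1$, and use Lemma~\ref{l:local}. Its second alternative
cannot occur. Indeed, if $(L,B,R)$ were a barrier with $a$ on $L$ and $u_1\in R$,
then the whole path, which avoids $B$, would lie in $R$. The barrier would
separate $a$ from $b$, and by Lemma~\ref{l:invariant} it would have done so from
the start.
\end{itemize}
If $j=k$, we have just exchanged $a$ and $b$. We finish by undoing everything
that preceded this exchange, as in (B). If $j<k$, crawl to $u_1,\dots,u_j$ in
order. The last crawl moves $a$, so $a$ touches $B$ again. The pebble $b$ has not
moved, and the next round has the path $u_{j+1}\cdots u_k$.

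Altogether there are at most $n$ rounds and $O(n)$ crawls. Each use of
Lemma~\ref{l:local} costs $O(1)$ steps. Lemma~\ref{l:inside} is used at most once
for each TECC $H$, because afterwards the remaining path avoids $H$. As
$\sum_H|H|\le n$, the total is $O(n)$.
\end{pf}

\begin{theorem}[Barrier Criterion]\label{t:criterion}
Let $p<n$ and let $G$ not be a cycle. Then $(G,S,D)$ is feasible if and only if
every barrier has the same left set in $S$ as in $D$. A feasible instance can be
solved in $O(n^2)$ steps.
\end{theorem}
\begin{pf}
Necessity is Lemma~\ref{l:invariant}. For sufficiency, use (A) to occupy the same
vertices as $D$. Suppose that a pebble $a$ is not on its goal vertex, and let $b$
be the pebble that is there. For any barrier, whether a pebble is in the left set
depends only on its vertex and on the occupied set. Hence $b$ is in the current
left set if and only if $a$ is in the left set in $D$. These two sets are equal,
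by hypothesis and Lemma~\ref{l:invariant}. So no barrier separates $a$ and $b$,
and Lemma~\ref{l:global} exchanges them. This places $a$ and disturbs no
correctly placed pebble. At most $p$ such exchanges reach $D$.
\end{pf}

\subsection{Testing the condition in linear time}

\begin{proposition}\label{p:test}
The condition of Theorem~\ref{t:criterion} can be tested in linear time.
\end{proposition}
\begin{pf}
Empty the root of $T$ in each of $S$ and $D$ by at most one shift. This takes
$O(n)$ time and changes no left set. Fix a postorder of $T$, and let $T_v$
consist of $v$ and its descendants.

\emph{Listing the barriers.} Compute $t(v)$ from the leaves up, as follows. If
$v$ is on a cycle of $G$, put $t(v)=0$. If not, put $t(v)=1+t(w)$ when $v$ has
exactly one child $w$, and $t(v)=1$ otherwise. Suppose that $t(v)\ge h-1$ and
that $v$ has a parent that is on no cycle. Then the last $h-1$ vertices of $T_v$
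in postorder, followed by the parent of $v$, form a path $Q$. Every edge at $Q$
is a bridge, and the interior vertices of $Q$ have degree two. With $L=T_v-Q$ and
$R=V-L-Q$ we obtain a barrier, the \emph{barrier of $v$}.

It suffices to test these fewer than $n$ barriers. To see this, take any barrier
$(L,Q,R)$. Reversing it only complements its left set. If $h\ge2$, the barrier is
determined by its path, whose edges are bridges and so belong to $T$. The highest
vertex of $Q$ is an end of $Q$: otherwise it would have two children and, the
root being a leaf, also a parent, whereas interior vertices of $Q$ have degree
two. After reversal if necessary, we therefore have the barrier of $q_{h-1}$. If
$h=1$, reverse so that the root is not in $L$. Then $L$ is a union of sets $T_v$
with $v$ a child of $q_1$. These sets are full, so the left set is the union of
the left sets of the barriers of these vertices $v$.

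\emph{Comparing the left sets.} Consider the barrier of $v$. The set $V-T_v$ has
$|R|+1$ vertices, including the empty root, so $T_v$ holds at least $|L|$
pebbles. The postorder of $T_v$ lists $L$ and then $q_1,\dots,q_{h-1}$. Thus, in
both $S$ and $D$, the left set consists of the first $|T_v|-h+1$ pebbles of $T_v$
in postorder. It is a block of consecutive entries in the postorder list of all
pebbles, and prefix counts locate this block in constant time.

Rename the pebbles so that the list for $S$ is $1,2,\dots,p$. The left set in $S$
is now an interval $I$ of integers, and the left set in $D$ is a set $J$ of the
same size, which we may assume is positive. We claim that
\[
I=J\quad\Longleftrightarrow\quad
\sum_{i\in I}i=\sum_{j\in J}j\ \text{ and }\ \sum_{i\in I}i^2=\sum_{j\in J}j^2 .
\]
Indeed, if $\mu$ is the midpoint of $I$, the two equalities give
$\sum_{I}(i-\mu)^2=\sum_{J}(j-\mu)^2$. Every integer in $I$ is strictly closer to
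$\mu$ than every integer outside $I$, so $J=I$. With prefix sums of the two lists
and of their squares, all at most $n^3$, each barrier is tested in constant time.
\end{pf}

We can now state the theorem of Yu and Rus.

\begin{theorem}[Main Theorem]\label{t:main}
For every connected graph and every $p\le n$, whether a PMR instance is feasible
can be decided in $O(|V|+|E|)$ time. If it is feasible, a plan with every move
written out can be computed in $O(n^3)$ time.
\end{theorem}
\begin{pf}
If $p=n$ or $G$ is a cycle, use Proposition~\ref{p:special}. Otherwise use
Theorem~\ref{t:criterion} and Proposition~\ref{p:test}. In each case the plan has
$O(n^2)$ steps. After the $O(n^3)$ time computation of the basic cycles, these
are produced in $O(n)$ time per step.
\end{pf}

\section{Conclusion}\label{sec:conclusion}

We have reproved the linear time feasibility test, the cubic time planner, and
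the quadratic diameter bound of \cite{YR15} without the theory of pebble motion
on trees. Once there is a hole, and unless the graph is a cycle, the left sets of
the barriers form a complete invariant. The reason is local: two pebbles touching
a connected set that contains all the holes can be exchanged unless that set is
itself a barrier between them.

\begin{thebibliography}{99}

\bibitem{AMPP99} V.~Auletta, A.~Monti, M.~Parente, and P.~Persiano, ``A
linear-time algorithm for the feasibility of pebble motion on trees,''
\emph{Algorithmica}, vol.~23, pp.~223--245, 1999.

\bibitem{Dha25} A.~Dhar, A.~Hota, S.~Kolay, P.~Nyati, and T.~Prasad, ``Universal
solvability for robot motion planning on graphs,'' arXiv:2506.18755, 2025.

\bibitem{DF83} J.~R. Driscoll and M.~L. Furst, ``On the diameter of permutation
groups,'' in \emph{Proc.\ STOC}, 1983.

\bibitem{Foe17} K.-T. Foerster, L.~Groner, T.~Hoefler, M.~Koenig, S.~Schmid, and
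R.~Wattenhofer, ``Multi-agent pathfinding with $n$ agents on graphs with $n$
vertices: Combinatorial classification and tight algorithmic bounds,'' in
\emph{Proc.\ CIAC}, 2017.

\bibitem{GH10} G.~Goraly and R.~Hassin, ``Multi-color pebble motion on graphs,''
\emph{Algorithmica}, vol.~58, pp.~610--636, 2010.

\bibitem{KMS84} D.~Kornhauser, G.~Miller, and P.~Spirakis, ``Coordinating pebble
motion on graphs, the diameter of permutation groups, and applications,'' in
\emph{Proc.\ FOCS}, 1984, pp.~241--250.

\bibitem{LB11} R.~Luna and K.~E. Bekris, ``Push and Swap: Fast cooperative
path-finding with completeness guarantees,'' in \emph{Proc.\ IJCAI}, 2011.

\bibitem{MY26} L.~McManamon and J.~Yu, ``Makespan bounds for synchronous pebble
motion on graphs,'' arXiv:2611.05839, 2026.

\bibitem{NS12} T.~Nakamigawa and T.~Sakuma, ``Agent arrangement problem,''
arXiv:1212.2306, 2012.

\bibitem{SVU22} K.~K. Sai, R.~Uehara, and G.~Viglietta, ``Cyclic shift problems
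on graphs,'' arXiv:2009.10981, 2020.

\bibitem{Sch} J.~Scherphuis, ``Rotational puzzles on graphs,''
\texttt{www.jaapsch.net/puzzles/graphpuzz.htm}.

\bibitem{Tar72} R.~E. Tarjan, ``Depth-first search and linear graph algorithms,''
\emph{SIAM J.\ Comput.}, vol.~1, pp.~146--160, 1972.

\bibitem{Wil74} R.~M. Wilson, ``Graph puzzles, homotopy, and the alternating
group,'' \emph{J.\ Combin.\ Theory Ser.~B}, vol.~16, pp.~86--96, 1974.

\bibitem{Yu13} J.~Yu, ``A linear time algorithm for the feasibility of pebble
motion on graphs,'' arXiv:1301.2342, 2013.

\bibitem{YR15} J.~Yu and D.~Rus, ``Pebble motion on graphs with rotations:
Efficient feasibility tests and planning algorithms,'' in \emph{Algorithmic
Foundations of Robotics XI}, Springer, 2015. Full version: arXiv:1205.5263.

\end{thebibliography}
\end{document}
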